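\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}[thm]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Discrete fractional Radon transforms and forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete fractional integration over the graph of an integer polynomial with nonsingular leading form, of any degree and in any number of variables. Assuming the weak Bombieri--Lang conjecture over $\Q$, a proof of which has recently been announced, we determine all $p,q$ for which this operator is bounded from $\ell^p$ to $\ell^q$. For nonsingular systems of polynomials of equal degree we determine the range up to the critical line. The method uses grids of prescribed density to turn the operator bound into a counting problem. We solve that problem over function fields and then transfer the answer to the integers.
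\end{abstract}

\maketitle

\section{Introduction}
Given a polynomial map $\ga:\Z^k\to\Z^l$ and $0<\lam<1$, the associated discrete fractional Radon transform is
\[ I^\ga_\lam f(n)=\sum_{m\in\Z^k\setminus\{0\}}\frac{f(n-\ga(m))}{|m|^{k\lam}}.\]
Stein and Wainger \cite{SW1} began the study of the exponents for which such an operator maps $\ell^p$ to $\ell^q$. The answer reflects the additive structure of the values of $\ga$, and it is known in few cases.

The quadratic theory is the most developed. The maps $m^2$ and $(m,m^2)$ were settled in \cite{SW1}, \cite{SW2}, \cite{Obe}, \cite{IW}. Pierce \cite{Pie} treated $(m,Q(m))$ for a positive definite quadratic form $Q$ in $k$ variables. She found the sharp range for all $\lam$ when $k\le2$, and for $\lam>k/(2k+2)$ when $k\ge3$. Kim \cite{Kim} considered the hyperbolic paraboloid in $\Z^3$, and Dasu, Demeter and Langowski \cite{DDL} proved sharp single-scale estimates for the paraboloid in all dimensions. As Pierce explains, her method stops at degree two because it needs square-root cancellation in exponential sums.

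In higher degree most work has concerned curves. Partial ranges follow from Vinogradov's mean value theorem \cite{HKLMY} and from the method of refinements \cite{Kim}, \cite{DHV}. Very recently Huang and Yu settled $\ga(m)=m^3$ in \cite{HY1}, and $\ga(m)=m^d$ for $d\ge4$ in \cite{HY2}. The latter paper uses a counting theorem of Davidson and Wooley \cite{DW}, which rests on the weak Bombieri--Lang conjecture.

\subsection{The main theorem}
Our aim is the analogue of Pierce's theorem in every degree and every dimension. Let $P$ be a polynomial of degree $d\ge2$ in $k\ge1$ variables with integer coefficients. Suppose that its leading form $F$ is nonsingular, so that $\nabla F$ has no zero in $\C^k\setminus\{0\}$. Set
\beq\label{J}
J_\lam f(n,t)=\sum_{m\in\Z^k\setminus\{0\}}\frac{f(n-m,\,t-P(m))}{|m|^{k\lam}}.
\eeq
We use the same Diophantine input as \cite{HY2}, namely weak Bombieri--Lang over $\Q$:
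\begin{quote}
(BL) \emph{The rational points of a positive-dimensional variety of general type over $\Q$ are not Zariski dense.}
\end{quote}
According to \cite[\S1]{HY2}, this is stated as Theorem 1.1 of \cite{DW}, where it is deduced from another recent preprint. We have not verified those preprints. We therefore display (BL) as a hypothesis, and our theorems are unconditional exactly to the extent that its announced proof is correct. It is used only in Lemma \ref{uniform}.

\begin{thm}\label{T1}
Assume (BL). Let $k\ge1$, $d\ge2$, $0<\lam<1$ and $1\le p,q\le\infty$. Then $J_\lam$ is bounded from $\ell^p(\Z^{k+1})$ to $\ell^q(\Z^{k+1})$ if and only if
\begin{enumerate}
\item[(i)] $1/q\le 1/p-\frac{k}{k+d}(1-\lam)$,
\item[(ii)] $1/q<\lam$ and $1/p>1-\lam$.
\end{enumerate}
\end{thm}

No relation between $k$ and $d$ is required, and $F$ may be indefinite. To our knowledge, the full range was not previously known for any form of degree $d\ge3$ in $k\ge2$ variables, with or without (BL), even for $m_1^d+\dots+m_k^d$.

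The central estimate holds in higher codimension too. Let $P=(P_1,\dots,P_R)$, with $1\le R\le k$, consist of integer polynomials of degree $d \ge 2$. We call $P$ a \emph{nonsingular system} if the leading forms $F=(F_1,\dots,F_R)$ have Jacobian matrix of rank $R$ at each nonzero common complex zero. Put $D=k+Rd$, and define on $\Z^k\times\Z^R$ the averages
\[ A_Nf(n,t)=N^{-k}\sum_{|m|\le N}f(n-m,\,t-P(m)).\]

\begin{thm}\label{T2}
Assume (BL), and let $P$ be a nonsingular system. For $1\le p\le q\le\infty$ and $\ep>0$,
\[ \|A_N\|_{\ell^p\to\ell^q}\ll N^\ep\big(N^{-D(1/p-1/q)}+N^{-k/p}+N^{-k/q'}\big).\]
If $R=1$ and $D(1/p-1/q)<k\min(1/p,1/q')$, the factor $N^\ep$ may be omitted.
\end{thm}

Each of the three terms is necessary. Defining $J_\lam$ for a system by the same formula (\ref{J}), we obtain:

\begin{cor}\label{C}
Assume (BL), and let $P$ be a nonsingular system. Then $J_\lam$ is bounded from $\ell^p(\Z^{k+R})$ to $\ell^q(\Z^{k+R})$ if {\rm(ii)} holds and $1/q<1/p-\frac kD(1-\lam)$. It is unbounded if {\rm(ii)} fails or $1/q>1/p-\frac kD(1-\lam)$.
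\end{cor}

We do not settle the critical line for $R\ge2$, and the constants are ineffective.

\subsection{Outline of the proof}
Given finite sets $A,B\subset\Z^{k+R}$, join $a\in A$ to $b\in B$ when $b-a=(m,P(m))$ for some $|m|\le N$. We must bound the number of edges of this bipartite graph. To do so we compare upper and lower bounds for the number of copies of a fixed graph $\Gamma$ in it. In \cite{Obe}, \cite{Kim}, \cite{DHV} and \cite{HY2}, following the idea of Christ \cite{Chr}, one counts walks. Walks are too coarse in many variables, since every step adds $k$ unknowns.

Suppose that $\Gamma$ is connected, with $v$ vertices and $b$ independent cycles. A copy of $\Gamma$ solves $Rb$ equations of degree $d$ in $kv$ unknowns, so one expects about $N^{kv-Rdb}$ solutions. The critical estimate corresponds to the case in which this is the square root of $N^{kv}$, that is, $b/v=\mu$ where
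\beq\label{mu}
\mu=\frac{k}{2Rd}.
\eeq
We construct subgraphs of large grids in which $b/v$ approaches this ratio, and an entropy argument gives the lower bound for them.

For the upper bound, we first count solutions in polynomials of one variable. Over a finite field the count is governed by exponential sums. These sums need not have square-root cancellation. However, we show that the frequencies at which they save only $c/2$ powers of the field size form a variety of dimension at most $Rdc/k$. This is exactly enough to give the space of polynomial solutions its expected dimension.

That dimension bound forces generic linear sections of every subvariety of the solution set to be of general type. Then (BL) bounds the integer solutions, with a loss of $N^2$, which becomes negligible as $v\to\infty$. Finally, when $R=1$, a major arc analysis removes the remaining $N^\ep$ and reaches the critical line.

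Several ingredients have precedents. The lower bound is an instance of Sidorenko's inequality; we use the entropy method of \cite{Sze} and the product construction of \cite{KLL}. Spaces of rational curves were studied by the circle method in \cite{BV}, and Sawin \cite{Saw} used singular loci to estimate function field minor arcs. The passage from rational curves to rational points follows the philosophy of \cite{BM} and the uniformity arguments of \cite{CHM} and \cite{AV}. The idea of deriving power-saving counts from (BL), and of applying them to fractional integrals, is due to \cite{DW} and \cite{HY2}.

\subsection{Outline of the paper}
Section \ref{s:prelim} collects the results we quote, and Section \ref{s:red} reduces the theorems to two propositions. The first is proved in Sections \ref{s:grid}, \ref{s:poly} and \ref{s:int}, and the second in Section \ref{s:crit}. Necessary conditions are treated in Section \ref{s:nec}.

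\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
Throughout, $P$ is a nonsingular system with leading forms $F$. Implied constants may depend on $P$, on the exponents and on auxiliary parameters, but not on $N$, $A$ or $B$. We write $e(x)=e^{2\pi ix}$, and $|\cdot|$ denotes cardinality or measure when applied to a set. Shannon entropy is $H$, and $I(X;Y)=H(X)+H(Y)-H(X,Y)$. The space of polynomials of degree at most $g$ in one variable $u$ is $V_g$.

\subsection{Exponential sums}
For a form $\Phi$ of degree $d$ on a vector space, let $c(\Phi)$ be the codimension of the cone $\{\nabla\Phi=0\}$ over the algebraic closure. We use three elementary properties.
\begin{enumerate}
\item[(a)] For each $c$, the condition $c(\Phi)\le c$ is Zariski closed.
\item[(b)] $c$ is additive for sums of forms in disjoint sets of variables.
\item[(c)] $c$ does not increase on restriction to a subspace.
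\end{enumerate}
Let $\F$ be a field with $Q$ elements and characteristic greater than $d$, and let $\psi$ be a nontrivial additive character. If $\Phi$ is a form of degree $d$ in $n$ variables and $\deg\Phi'<d$, then Katz's extension of Deligne's bound \cite[Theorem 4]{Katz} gives
\beq\label{Katz}
Q^{-n}\Big|\sum_{x\in\F^n}\psi(\Phi(x)+\Phi'(x))\Big|\ll_{n,d}Q^{-c(\Phi)/2}.
\eeq

\subsection{Varieties of general type}
By a variety of general type we mean a geometrically irreducible variety of positive dimension that has a smooth projective model with big canonical class. We use the following facts in characteristic zero.
\begin{enumerate}
\item[(G1)] A smooth projective variety $W$ that is not uniruled has $K_W$ pseudo-effective \cite{BDPP}.
\item[(G2)] If $W$ is smooth, projective and uniruled, then through a general point there is a rational curve $C$ with $-K_W\cdot C\ge2$. For any $h:\PP^1\to W$ with $W$ smooth and projective, the space of morphisms has dimension at least $-\deg h^*K_W+\dim W$ at $h$. See \cite[Chapters II and IV]{Kol}.
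\item[(G3)] If the generic fiber of $\mathcal Y\to T$ is of general type, then for some $m$ the main component of the $m$-fold fibered power has a dominant rational map to a variety of general type \cite{Ab1}. The universal such map is canonical \cite{Ab2}, so it is defined over $\Q$ when the family is defined over $\Q$ and $T$ is geometrically irreducible.
\item[(G4)] Let $W$ be of general type over a field $K_0$. Over any extension of $K_0$, a geometrically irreducible subvariety of positive dimension that contains a $K_0$-generic point of $W$ is of general type.
\end{enumerate}
The standard proof of (G4) is to spread the subvariety into a family covering $W$, cut down the base until the map to $W$ is generically finite, and pull back pluricanonical forms.

\section{Reduction to an incidence estimate}\label{s:red}
\subsection{Main proposition}
For finite nonempty $A,B\subset\Z^{k+R}$, put $\Pi=|A||B|$ and
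\[ L_N=\#\{(a,b)\in A\times B:\ b-a=(m,P(m))\text{ for some }|m|\le N\}.\]
Set $\vt_0=\mu/(1+\mu)=k/(k+2Rd)$.

\begin{prop}[Main proposition]\label{main}
Assume (BL). For every $\ep>0$,
\[ L_N\ll N^{k+\ep}\,\Pi^{1/2}\big(\Pi^{1/2}/N^D\big)^{\vt_0}.\]
\end{prop}

\begin{prop}\label{lossless}
Assume (BL), and let $R=1$. For every $0\le\vt<\vt_0$,
\[ L_N\ll N^{k}\,\Pi^{1/2}\big(\Pi^{1/2}/N^D\big)^{\vt}.\]
\end{prop}

Since $L_N\ll N^k\min(|A|,|B|)$, both statements are trivial for $\Pi\ge N^{2D}$.

\subsection{Deduction of the theorems}
Write $x=1/p$ and $y=1/q'$, and set
\[\varrho(x,y)=\min\{D(x+y-1),\,kx,\,ky\}.\]
The point $x=y=(1+\vt_0)/2$ divides the triangle with vertices $(1,0)$, $(0,1)$, $(1,1)$ into three triangles, on each of which $\varrho$ is affine. Taking geometric means of Proposition \ref{main} with the bounds $L_N\ll N^k|A|$, $L_N\ll N^k|B|$ and $L_N\le\Pi$ gives
\beq\label{rwt}
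L_N\ll N^{k-\varrho(x,y)+\ep}|A|^x|B|^y.
\eeq
Marcinkiewicz interpolation between nearby points gives $\|A_N\|_{\ell^p\to\ell^q}\ll N^{-\varrho+\ep}$ in the interior of the large triangle. On its boundary, Young's inequality gives this bound without the $\ep$.

If $R=1$, Proposition \ref{lossless} gives (\ref{rwt}) with $\ep=0$ in the open triangle
\[\mathcal T=\{0<D(x+y-1)<k\min(x,y)\}.\]
Interpolating along lines on which $x+y$ is constant completes the proof of Theorem \ref{T2}.

Next, $|J_\lam f|\ll\sum_{N=2^j}N^{k(1-\lam)}A_N|f|$. The sufficient conditions in Corollary \ref{C} say that $\varrho>k(1-\lam)$, and then this series converges in norm.

It remains to treat equality in (i) when $R=1$. By (ii) we then have $(x,y)\in\mathcal T$. Applying the lossless form of (\ref{rwt}) at $(x,y)\pm(\delta,\delta)$, for a small $\delta>0$, we find
\[ \langle J_\lam1_A,1_B\rangle\ll|A|^x|B|^y\sum_{N=2^j}\min\Big(\frac{\Pi}{N^{2D}},\frac{N^{2D}}{\Pi}\Big)^{\delta}\ll|A|^x|B|^y.\]
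So $J_\lam$ is of restricted weak type at every point of an open segment on which $p<q$. Marcinkiewicz interpolation gives the strong type bounds of Theorem \ref{T1}.

\section{A family of grids}\label{s:grid}
\subsection{Construction}
Write $\mu=s+\nu$, where $s\ge0$ is an integer and $0<\nu\le1$. For $0\le\omega<1$ let
\[ S_\omega=\{j\in\Z:\ \lfloor(j+1)\nu+\omega\rfloor>\lfloor j\nu+\omega\rfloor\}.\]
Fix an even integer $n\ge1/\nu$. The graph $\Gamma$ has vertex set $\{1,\dots,n\}^{s+2}$, with coordinates $x_0,\dots,x_{s+1}$. Its edge set $E$ consists of the following unit edges of the grid:
\begin{itemize}
\item for each $0\le i\le s$, the set $E_i$ of all edges in direction $i$;
\item the edges in direction $s+1$ whose lower endpoint has $x_0+x_{s+1}\in S_0$.
\end{itemize}
Any $n$ consecutive integers contain $n\nu+O(1)$ elements of $S_0$, and at least one. So $\Gamma$ is connected. Writing $v=n^{s+2}$ and $b=|E|-v+1$, we have
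\beq\label{density}
|E|=(1+\mu+O(1/n))v,\qquad b=(\mu+O(1/n))v.
\eeq
Call a vertex even or odd according to the sum of its coordinates. There are $v/2$ of each kind, and we orient each edge from even to odd.

\begin{lemma}\label{forest}
For any numbers $c_e\ge0$, $e\in E$, there is a set $C\subset E$ such that $E\setminus C$ is a forest and
\[ \sum_{e\in C}c_e\le\mu\max_{0\le i\le s}\sum_{e\in E_i}c_e.\]
In particular $b\le\mu v$.
\end{lemma}

Call $x_0+x_{s+1}$ the level of a vertex. Let $C_\omega$ consist of $E_1,\dots,E_s$, together with the edges of $E_0$ whose lower endpoint has level in $S_\omega$. For uniformly random $\omega$, each edge of $E_0$ is included with probability $\nu$. Hence some $C_\omega$ satisfies the inequality.

Each component of $E\setminus C_\omega$ lies in a plane spanned by the directions $0$ and $s+1$. The number of directions in which edges lead from level $j$ to level $j+1$ is
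\[ 1+1_{S_0}(j)-1_{S_\omega}(j)=1+\Delta(j)-\Delta(j+1),\]
where $\Delta(j)=\lfloor j\nu+\omega\rfloor-\lfloor j\nu\rfloor\in\{0,1\}$. So between any two values of $j$ with two directions there is a value with none. A cycle needs two directions at its lowest step and at its highest step, and at least one at each step between. It must therefore lie in two adjacent levels. But two adjacent levels of a plane grid span a path, so there is no cycle. Taking $c_e=1$ gives $b\le|C|\le\mu v$, and the lemma is proved.

\subsection{Counting copies from below}
\begin{prop}\label{Sid}
Suppose that a bipartite graph with parts $A,B$ has $L\ge1$ edges. The number of maps from the vertices of $\Gamma$ that send even vertices to $A$, odd vertices to $B$, and edges to edges is at least $L^{|E|}\,\Pi^{\,v/2-|E|}$.
\end{prop}

Let $(X,Y)$ be any pair of finitely valued random variables, and put $I=I(X;Y)$. A \emph{walk} is a Markov chain whose consecutive pairs are distributed alternately as $(X,Y)$ and $(Y,X)$. A walk $Z=(Z_1,\dots,Z_n)$ has entropy $\sum_jH(Z_j)-(n-1)I$.

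\begin{lemma}\label{ladder}
Let $S\subset\{1,\dots,n\}$ be nonempty. There is a coupling of a walk $Z$ starting with $X$ and a walk $Z'$ starting with $Y$, both with $n$ terms, such that $I(Z;Z')\le|S|\,I$ and, for each $i\in S$, the pair $(Z_i,Z_i')$ is distributed as $(X,Y)$ or $(Y,X)$.
\end{lemma}

Let $S=\{i_1<\dots<i_r\}$. Starting from $Z'$, we construct $Z$ so that each sequence
\[ W_l=(Z_1,\dots,Z_{i_l},Z'_{i_l},\dots,Z'_n)\]
is a walk. To obtain $W_1$, take $i_1$ Markov steps away from $Z'_{i_1}$. To obtain $W_{l+1}$ from $W_l$, resample the entries strictly between $Z_{i_l}$ and $Z'_{i_{l+1}}$, conditionally independently of all earlier choices given these two. Name the new entries $Z_{i_l+1},\dots,Z_{i_{l+1}}$. By the Markov property $W_{l+1}$ is again a walk. Finally, continue $Z$ from $Z_{i_r}$ by $n-i_r$ Markov steps. Then $Z$ is a walk, because $W_r$ is one.

A resampled block of $g$ entries has conditional entropy at least the sum of the entropies of its entries, minus $(g+1)I$. This is because the joint entropy of its two ends is at most the sum of their entropies. The chain rule now gives
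\[ H(Z\mid Z')\ge\sum_jH(Z_j)-(n+r-1)I=H(Z)-rI,\]
which proves the lemma.

Call a bipartite graph $G$ \emph{good} if, for every pair $(X,Y)$, there are random variables $Z_x$ indexed by its vertices such that each oriented edge is distributed as $(X,Y)$ and
\beq\label{good}
H\big((Z_x)_x\big)\ge\sum_xH(Z_x)-|E(G)|\,I(X;Y).
\eeq
The plane section of $\Gamma$ in the directions $0$ and $s+1$ is good. Indeed, place a walk on each row, and couple successive rows by Lemma \ref{ladder} so that the rows form a Markov chain.

If $G$ is good, so is its Cartesian product with a path on $n$ vertices. To see this, apply (\ref{good}) for $G$ to the pair $(Z,Z')$ supplied by Lemma \ref{ladder} with $S=\{1,\dots,n\}$. Taking $s$ such products shows that $\Gamma$ is good.

Now let $(X,Y)$ be a uniformly random edge of the graph in Proposition \ref{Sid}. Then $I=H(X)+H(Y)-\log L$, so the right side of (\ref{good}) is
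\[ |E|\log L-(|E|-v/2)(H(X)+H(Y))\ge|E|\log L-(|E|-v/2)\log\Pi.\]
Entropy is at most the logarithm of the size of the support, and Proposition \ref{Sid} follows.

\section{Polynomial solutions}\label{s:poly}
Attach to each vertex $x$ of $\Gamma$ a vector $z_x$ of $k$ unknowns. For an edge $e$ from $x$ to $y$, write $z_e=z_y-z_x$. A \emph{circulation} is a function on $E$ whose sum over the edges at each vertex is zero. Integer circulations form a lattice of rank $b$. Consider the system
\beq\label{system}
\sum_{e\in E}\ga_eP(z_e)=0\qquad\text{for every integer circulation }\ga.
\eeq
Let $\M_g\subset(V_g^k)^v$ be the variety of polynomial solutions of (\ref{system}) with $F$ in place of $P$.

\begin{prop}\label{dim}
For every $g\ge0$, we have $\dim_\C\M_g\le kv(g+1)-Rb(dg+1)$.
\end{prop}

\subsection{Degenerate frequencies}
We work over $\C$ in this subsection.

\begin{lemma}\label{base}
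Every irreducible variety $\Xi\subset\C^R$ of dimension $r\ge1$ contains a point $\xi$ with $c(\xi\cdot F)\ge kr/R$.
\end{lemma}

Let $\sigma$ be the dimension of the critical locus of $\xi\cdot F$ for general $\xi\in\Xi$. Choose an irreducible component $\mathcal X$ of
\[\{(\xi,x)\in\Xi\times\C^k:\ \nabla(\xi\cdot F)(x)=0\}\]
that dominates $\Xi$ with general fiber of dimension $\sigma$. Its fibers $\mathcal X_\xi$ are cones. By Euler's identity $\xi\cdot F(x)=0$ on $\mathcal X$, and differentiating along $\mathcal X$ gives $d\xi\cdot F(x)=0$.

By generic smoothness, it follows that for general $\xi$ the set $F(\mathcal X_\xi)$ lies in the annihilator of $T_\xi\Xi$, which has dimension $R-r$. So $R-r$ forms cut out $\{F=0\}$ on $\mathcal X_\xi$. Since the system is nonsingular and $\xi\ne0$, this intersection is the origin. Hence $\sigma\le R-r$, and $c(\xi\cdot F)\ge k-R+r\ge kr/R$ because $r\le R\le k$. This proves the lemma.

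For $\al=(\al_1,\dots,\al_R)\in(V_{dg}^*)^R$, define a form of degree $d$ on $V_g^k$ by
\[\Phi_\al(f)=\sum_{l=1}^R\al_l(F_l(f)),\]
and put $c(\al)=c(\Phi_\al)$.

\begin{prop}\label{strata}
For each $c\ge0$, the variety $\{\al:c(\al)\le c\}$ has dimension at most $Rdc/k$.
\end{prop}

Let $\A$ be an irreducible component. Use the coordinates $\al^{(i)}=\al(u^i)\in\C^R$ for $0\le i\le dg$. Let $\A_i$ be the closure of the projection of $\A$ to the coordinates $\al^{(0)},\dots,\al^{(i)}$, let $\A_{-1}$ be a point, and put $r_i=\dim\A_i-\dim\A_{i-1}$. We first show that
\beq\label{mono}
r_0\ge r_1\ge\dots\ge r_{dg}.
\eeq

The substitutions $f(u)\mapsto(1+\tau u)^{g}f(u/(1+\tau u))$, and the corresponding substitutions on $V_{dg}$, commute with $F$. They therefore preserve $c(\al)$, and since they form a connected group they preserve $\A$. They carry $\al^{(i)}$ to a nonzero constant multiple of $\partial_\tau^i\,\al((1+\tau u)^{dg})$.

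Let $T$ be the tangent space of $\A$ at a general point. Let $T_i\subset T^*\otimes\C(\tau)$ be spanned over $\C(\tau)$ by the $R$ functionals $\be\mapsto\be_l((1+\tau u)^{dg})$ and their derivatives in $\tau$ of order at most $i$, with $T_{-1}=0$. By the invariance just noted, $\dim T_i=\dim\A_i$. Differentiation in $\tau$ induces a $\C(\tau)$-linear surjection $T_i/T_{i-1}\to T_{i+1}/T_i$. This proves (\ref{mono}), and so
\beq\label{dimA}
\dim\A=\sum_{i=0}^{dg}r_i\le d\sum_{j=0}^gr_{dj}.
\eeq

The restriction of $\Phi_\al$ to $V_j^k$ depends only on $\al^{(0)},\dots,\al^{(dj)}$. Let $c_j$ be the general value on $\A_{dj}$ of the invariant $c$ of this restriction. By (a) it is also the largest value. Put $c_{-1}=0$. We claim that
\beq\label{step}
c_j\ge c_{j-1}+kr_{dj}/R.
\eeq

If $r_{dj}=0$, this follows from (c). Otherwise, fix a general point of $\A_{dj-1}$. The fiber of $\A_{dj}$ above it is a subvariety of $\C^R$ of dimension $r_{dj}$, and the cone at infinity of this fiber has the same dimension. By Lemma \ref{base}, the cone contains a point $\xi$ with $c(\xi\cdot F)\ge kr_{dj}/R$.

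Choose a sequence of points $\al^{(dj)}$ in the fiber, and scalars $\delta\to0$, such that $\delta^d\al^{(dj)}\to\xi$. For $f'\in V_{j-1}^k$ and $x\in\C^k$ we have
\[ \Phi_\al(f'+\delta u^jx)\longrightarrow\Phi_\al(f')+\xi\cdot F(x),\]
because the mixed terms involve only the fixed coordinates $\al^{(i)}$ with $i<dj$. Each form in this sequence has $c\le c_j$. By (a) so does the limit, and (b) gives (\ref{step}). Summing (\ref{step}) and using (\ref{dimA}), we get $c\ge c_g\ge k\dim\A/(Rd)$. This proves Proposition \ref{strata}.

\subsection{The dimension of the solution space}
Fix $g$. The variety $\M_g$ and the sets in Proposition \ref{strata} are constructible over $\Z$. So we may fix a large prime modulo which all of them keep their dimensions. Let $\F$ range over the finite fields of that characteristic, and put $Q=|\F|$. By orthogonality,
\[ \#\M_g(\F)=Q^{kv(g+1)-Rb(dg+1)}\sum_{(\al_e)}U,\qquad
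U=\mathop{\mathbb E}_{(f_x)}\ \prod_{e\in E}\psi\big(\Phi_{\al_e}(f_e)\big).\]
Here the sum is over circulations $(\al_e)$ with values in $(V_{dg}^*)^R$, and the average is over $(V_g^k)^v$, both taken over $\F$.

Fix $0\le i\le s$, and slice $\Gamma$ according to the value of $x_i$. Consecutive slices are joined by a perfect matching contained in $E_i$, and all other edges lie within slices. Work in the normalized $L^2$ space of functions of the variables on one slice. Then $U=\langle D_1K_1D_2\cdots K_{n-1}D_n1,1\rangle$. Each $D_l$ is multiplication by a function of modulus one. Each $K_l$ is a tensor product, over the edges $e$ of one matching, of convolution operators on $V_g^k$ with kernels $\psi(\Phi_{\al_e}(\pm\,\cdot))$. By (\ref{Katz}) and Plancherel's theorem, such a convolution has norm $O(Q^{-c(\al_e)/2})$. As $i$ is arbitrary,
\beq\label{U}
|U|\ll Q^{-\frac12\max_i\sum_{e\in E_i}c(\al_e)}.
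\eeq

Now fix the values $c(\al_e)=c_e$, which can be done in $O(1)$ ways, and choose $C$ by Lemma \ref{forest}. A circulation is determined by its values on the complement of a forest. Proposition \ref{strata} gives $O(Q^{c_e/(2\mu)})$ choices for $\al_e$, by (\ref{mu}). So the number of circulations with these values is
\[ \ll Q^{\frac1{2\mu}\sum_{e\in C}c_e}\le Q^{\frac12\max_i\sum_{e\in E_i}c_e}.\]
Together with (\ref{U}), this shows that $\sum|U|=O(1)$. Letting $Q\to\infty$ and using the Lang--Weil estimate proves Proposition \ref{dim}.

\section{From polynomial solutions to integer solutions}\label{s:int}
\subsection{A uniform bound in families}
The following lemma is in the spirit of \cite{CHM} and \cite{AV}.

\begin{lemma}\label{uniform}
Assume (BL). Let $W$ be a geometrically irreducible variety over $\Q$, and let $\pi:W\to\Aff^t$ be a dominant morphism over $\Q$ whose generic fiber is of general type. There is a dense open set $W^\circ\subset W$ such that the number of points of $W^\circ(\Q)$ in a fiber of $\pi$ is bounded.
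\end{lemma}

Suppose not, and enumerate the proper closed subvarieties of $W$ defined over $\Q$. For each $j$, some fiber contains $j$ distinct rational points outside the first $j$ of these subvarieties. Let $K$ be a nonprincipal ultrapower of $\Q$. We obtain $a\in K^t$ and infinitely many distinct points $w_1,w_2,\dots\in W(K)$ above $a$, each generic in $W$ over $\Q$. Then $a$ is generic in $\Aff^t$, so the fiber $W_a$ is of general type over $\Q(a)$. Moreover each $w_i$ is generic in $W_a$ over $\Q(a)$.

Let $Y$ be a component of positive dimension of the Zariski closure of $\{w_i\}$ over $K$. Its $K$-points are dense, so it is geometrically irreducible. It contains some $w_i$, so it is of general type by (G4).

Now $Y$ is defined over a finitely generated subfield of $K$. We may thus regard it as the generic fiber of a family $\mathcal Y\to T$ over $\Q$. The base $T$ is geometrically irreducible, because $\Q$ is algebraically closed in $K$. By (G3) and (BL), for some $m$ the rational points of the main component of $\mathcal Y^m_T$ lie in a proper closed subset. By \L o\'s's theorem its $K$-points lie in the same subset. Restricting to the generic fiber, we see that $Y(K)^m$ is not dense in $Y^m$. This contradicts the density of $Y(K)$ and proves the lemma.

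\subsection{Linear sections}
\begin{prop}\label{transfer}
Assume (BL). Let $G$ be a finite system of integer polynomials of degree at most $d$ in $l$ variables, and let $G^*$ consist of their homogeneous parts of degree $d$. Suppose that $\kappa\ge0$ is an integer such that
\beq\label{hyp}
\dim_\C\{f\in V_g^l:\ G^*(f)=0\}\le\kappa g+O(1)\qquad(g\to\infty).
\eeq
Then $G(z)=0$ has $O(N^{\kappa+2})$ integer solutions with $|z|\le N$.
\end{prop}

We prove this bound for each irreducible subvariety $W$ of $\{G=0\}$ over $\Q$, by induction on $w=\dim W$. It is trivial if $w\le\kappa+2$. If $W$ is not geometrically irreducible, its rational points lie in a proper closed subset. So assume that $W$ is geometrically irreducible and $w\ge\kappa+3$.

Let $\widetilde W$ be a resolution of the closure of $W$ in $\PP^l$, and let $\mathcal H$ be the pullback of the hyperplane class. Let $O\subset\widetilde W$ be a dense open set on which the resolution is an isomorphism. We claim that every rational curve $C$ meeting $O$ satisfies
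\beq\label{curve}
-K_{\widetilde W}\cdot C\le(\kappa+1)\,\mathcal H\cdot C.
\eeq

Put $g=\mathcal H\cdot C \ge 1$ and $\chi=-K_{\widetilde W}\cdot C$. Compose the parametrization of $C$ with a map $\PP^1\to\PP^1$ of degree $j$. By (G2), the resulting morphism moves in a family of dimension at least $j\chi+w$. Distinct members that meet $O$ give distinct maps to $\PP^l$. Hence the tuples $(f_0,f)\in V_{jg}^{l+1}$ that satisfy the degree $d$ homogenizations of $G$ form a cone of dimension at least $j\chi+w+1$.

Intersecting this cone with the linear space $f_0=0$ lowers its dimension by at most $jg+1$, and the intersection is the set in (\ref{hyp}). So $j\chi-jg\le\kappa jg+O(1)$. Letting $j\to\infty$ proves (\ref{curve}).

Let $W_j\subset\widetilde W$ be the preimage of a general linear space of codimension $j$, where $j\le\kappa+2$. By Bertini's theorems it is smooth and irreducible, and $K_{W_j}$ is the restriction of $K_{\widetilde W}+j\mathcal H$. By (\ref{curve}), every rational curve in $W_{\kappa+1}$ that meets $O$ has $-K_{W_{\kappa+1}}\cdot C\le0$. So $W_{\kappa+1}$ is not uniruled, by (G2), and $K_{W_{\kappa+1}}$ is pseudo-effective, by (G1). Thus $K_{W_{\kappa+1}}+\mathcal H$ is big. Its restriction to a general hyperplane section is also big, so $W_{\kappa+2}$ is of general type.

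If the generic member of a family is of general type, then so are all members over a dense open set. We may therefore choose a linear map $\pi:W\to\Aff^{\kappa+2}$ with integer coefficients whose generic fiber is of general type. On integer points with $|z|\le N$ it takes $O(N^{\kappa+2})$ values. By Lemma \ref{uniform}, $W^\circ$ contains $O(N^{\kappa+2})$ such points. The induction hypothesis applies to the components of $W\setminus W^\circ$, and the proposition follows.

\subsection{Proof of the main proposition}
We may assume that $L_N\ge1$ and $\Pi\le N^{2D}$. Put $\kappa=kv-Rdb$, which is positive since $b\le\mu v$. By Propositions \ref{dim} and \ref{transfer}, the system (\ref{system}) has $O(N^{\kappa+2})$ integer solutions with all $|z_x|\le vN$.

Consider a map from $\Gamma$ to the bipartite graph counted by $L_N$, and write the image of the vertex $x$ as $(z_x,t_x)\in\Z^k\times\Z^R$. On an edge $e$ from $x$ to $y$ we have $t_y-t_x=P(z_e)$ and $|z_e|\le N$. Hence (\ref{system}) holds. Fix an even vertex $o$. The vectors $z_x-z_o$ also solve (\ref{system}), and they have size at most $vN$. Together with the image of $o$, they determine the map. Proposition \ref{Sid} therefore gives
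\[ L_N^{|E|}\,\Pi^{\,v/2-|E|}\ll|A|\,N^{\kappa+2}.\]
By (\ref{mu}) and (\ref{density}), $\kappa=(k/2+O(1/n))v$. Taking $v$-th roots and using $L_N\le\Pi\le N^{2D}$, we obtain
\[ L_N^{1+\mu}\ll N^{k/2+O(1/n)}\,\Pi^{1/2+\mu}.\]
Since $k/(2+2\mu)=k-D\vt_0$, Proposition \ref{main} follows on taking $n$ large.

\section{The critical line}\label{s:crit}
In this section $R=1$, and $p$ and $q$ denote a prime and a modulus. Fix a nonnegative $w\in C_c^\infty((-2,2)^k)$ with $w\ge1$ on $[-1,1]^k$, and put
\[ S(\theta,\phi)=\sum_{m\in\Z^k}w(m/N)\,e(\theta P(m)+\phi\cdot m),\qquad M(\theta)=N^{-k}\sup_\phi|S(\theta,\phi)|.\]
The following estimate is unconditional.

\begin{prop}\label{large}
Let $\sigma=2^{-d}/10$ and $r>2d/k$. For large $N$ and all $\tau\ge N^{-\sigma}$, the set $\Omega_\tau=\{\theta\in[0,1]:M(\theta)>\tau\}$ has measure $O(N^{-d}\tau^{-r})$.
\end{prop}

Let us first deduce Proposition \ref{lossless}, for which we may take $\vt>0$. Put $\eta=\Pi^{1/2}/N^D$. If $\eta<N^{-\sigma}$, the result follows from Proposition \ref{main}, since $N^\ep\eta^{\vt_0}\le\eta^\vt$ for small $\ep$. So suppose that $N^{-\sigma}\le\eta\le1$.

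We have $L_N\le\langle T1_A,1_B\rangle$, where $T$ has multiplier $\overline S$. Split this multiplier according to whether $\theta\in\Omega_\tau$. The part outside $\Omega_\tau$ has $\ell^2$ operator norm at most $\tau N^k$. The part on $\Omega_\tau$ has kernel
\[ w(n/N)\int_{\Omega_\tau}e\big(\theta(t-P(n))\big)\,d\theta=O(|\Omega_\tau|).\]
Hence $L_N\ll N^k\Pi^{1/2}(\tau+\tau^{-r}\eta)$. Since $\vt<k/(k+2d)$, we may take $r=1/\vt-1$ and $\tau=\eta^\vt$. This gives Proposition \ref{lossless}.

\subsection{A sublevel set estimate}
The proof of the next lemma compares volume with transfinite diameter; compare \cite{DR}.

\begin{lemma}\label{sub}
Let $(K,\mathcal O)$ be $(\R,[-2,2])$ or $(\Q_p,\Z_p)$. Let $\varphi_1,\dots,\varphi_k$ be polynomials over $K$ with $\deg(\varphi_i-\partial_iF)\le d-2$. For $0<\rho\le1$, the set $\E=\{x\in\mathcal O^k:\max_i|\varphi_i(x)|\le\rho\}$ satisfies
\[|\E|\ll\rho^{k/(d-1)-\ep},\]
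with a constant depending only on $F$ and $\ep$.
\end{lemma}

Fix a large integer $n$. Let $h$ be the number of monomials $x^\al$ of degree at most $n$, and let $\Sigma=hnk/(k+1)$ be the sum of their degrees. The forms $\partial_iF$ are a regular sequence. So $\Q[x]$ is a free module over $\Q[\nabla F]$, with a basis of monomials $x^\be$ of degree at most $kd$.

It follows that the products $x^\be\varphi^\ga$ with $|\be|+(d-1)|\ga|\le n$ form a basis of the polynomials of degree at most $n$. The determinant expressing them in terms of the $x^\al$ is a nonzero integer that depends only on $F$ and $n$. On $\E$ we have $|x^\be\varphi^\ga|\ll\rho^{|\ga|}$. So for any $h$ points $\xi_j\in\E$,
\beq\label{detup}
|\det(\xi_j^\al)|\ll\rho^{(\Sigma-kdh)/(d-1)}.
\eeq

Suppose $|\E|>0$. Dyadic pigeonholing in one coordinate at a time gives numbers $r_1,\dots,r_k>0$ with $r_1\cdots r_k\gg|\E|^{1+\ep}$, and sets $\E_i\subset\mathcal O^i$, with the following property. The set $\E_k$ is $\E$, the set $\E_0$ is a point, and the fiber of $\E_i$ over each point of $\E_{i-1}$ has measure at least $r_i$. Such a fiber contains $n+1$ points at mutual distances $\gg r_i$.

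We may thus choose points $\xi(\al)\in\E$ whose $i$-th coordinate $\xi_i(\al_1,\dots,\al_i)$ depends only on the indices shown, and changes by $\gg r_i$ when $\al_i$ changes. The polynomial
\[ \prod_{i=1}^k\prod_{l<\al_i}\big(x_i-\xi_i(\al_1,\dots,\al_{i-1},l)\big)\]
equals $x^\al$ plus a combination of monomials properly dividing $x^\al$. It vanishes at $\xi(\al')$ when $\al'$ precedes $\al$ lexicographically. So for these points the determinant can be made triangular, and its size is
\[\gg\prod_\al\prod_ir_i^{\al_i}=(r_1\cdots r_k)^{\Sigma/k}.\]
Comparing with (\ref{detup}) and taking $n$ large proves the lemma.

\subsection{Complete sums and oscillatory integrals}
Put $P_N(x)=N^{-d}P(Nx)$, and define
\begin{align*}
G(a,b;q)&=q^{-k}\sum_{x\bmod q}e\big((aP(x)+b\cdot x)/q\big),\\
\mathcal I(\Lambda,\zeta)&=\int w(x)\,e(\Lambda P_N(x)+\zeta\cdot x)\,dx.
\end{align*}
Let $G^*(q)$ be the maximum of $|G(a,b;q)|$ over $(a,q)=1$ and $b\in\Z^k$.

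\begin{lemma}\label{local}
We have $|\mathcal I(\Lambda,\zeta)|\ll(1+|\Lambda|)^{-k/(2d)}$ uniformly in $\zeta$ and $N$. Moreover $\sum_qq\,G^*(q)^r<\infty$ for $r>2d/k$.
\end{lemma}

For large $|\Lambda|$, split $w$ into smooth pieces supported in cubes of side $|\Lambda|^{-1/2}$. Across such a cube, $\varphi=\nabla P_N+\zeta/\Lambda$ varies by $O(|\Lambda|^{-1/2})$. If $|\varphi|\ge|\Lambda|^{\ep-1/2}$ somewhere on the cube, then after rescaling to the unit cube the phase has gradient $\gg|\Lambda|^\ep$ and bounded higher derivatives. Integration by parts shows that this piece is negligible. By Lemma \ref{sub}, the other pieces contribute $O(|\Lambda|^{-k/(2d-2)+O(\ep)})$, which suffices.

For the second assertion we show that, uniformly in $p$ and $j\ge1$,
\beq\label{Gp}
G^*(p^j)\ll p^{-(k/(2d)-\ep)(j+1)}.
\eeq
For $j=1$ this follows from (\ref{Katz}). For $j\ge2$ put $l=\lfloor j/2\rfloor$. Averaging over shifts of $x$ by multiples of $p^{j-l}$ restricts the sum to those $x$ with $a\nabla P(x)+b\equiv0\pmod{p^l}$. So $|G(a,b;p^j)|$ is at most the density of this set of $x$.

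By B\'ezout's theorem modulo $p$, the density is $O(p^{-k})$. This gives (\ref{Gp}) for $j\le2d-1$. By Lemma \ref{sub}, the density is also $O(p^{-l(k/(d-1)-\ep)})$. This gives (\ref{Gp}) for $j\ge2d-1$, since then $2l/(d-1)\ge(j-1)/(d-1)\ge(j+1)/d$.

By (\ref{Gp}), $\sum_{j\ge1}p^jG^*(p^j)^r\ll p^{-1-\delta}$ for some $\delta>0$. The Chinese remainder theorem gives $G^*(q_1q_2)\le G^*(q_1)G^*(q_2)$ for coprime $q_1,q_2$, and the lemma follows.

\subsection{Major and minor arcs}
Let $Q=N^{1/10}$. The major arcs consist of the points $\theta=a/q+\be$ with $q\le Q$, $(a,q)=1$ and $|\be|\le QN^{-d}$. Any other $\theta$ satisfies $|\theta-a/q|\le q^{-2}$ for some reduced fraction with $Q<q\le N^d/Q$.

Fix a primitive $m_0\in\Z^k$ with $F(m_0)\ne0$. On each line parallel to $m_0$, the phase of $S$ is a polynomial of degree $d$ with leading coefficient $F(m_0)\theta$. So on the minor arcs, Weyl's inequality \cite[Lemma 2.4]{Vau} and partial summation give
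\[ M(\theta)\ll N^\ep Q^{-2^{1-d}}=N^{\ep-2\sigma}.\]
Hence $\Omega_\tau$ is contained in the major arcs.

On a major arc, Poisson summation gives
\[ S(\theta,\phi)=N^k\sum_{b\in\Z^k}G(a,b;q)\,\mathcal I\big(N^d\be,\,N(\phi-b/q)\big).\]
For all but at most one $b$ we have $N|\phi-b/q|\ge N/(2Q)$, whereas $N^d|\be|\le Q$. Integrating by parts, we see that these $b$ contribute $O(N^{-1})$ to the sum. By Lemma \ref{local}, every $\theta\in\Omega_\tau$ therefore satisfies $\tau\ll G^*(q)(1+N^d|\be|)^{-k/(2d)}$. Consequently
\[ \tau^r|\Omega_\tau|\ll\sum_qq\,G^*(q)^r\int_\R(1+N^d|\be|)^{-rk/(2d)}\,d\be\ll N^{-d}.\]
This proves Proposition \ref{large}, and completes the proof of the upper bounds in Theorems \ref{T1} and \ref{T2}.

\section{Appendix: Necessary conditions}\label{s:nec}
The examples are the standard ones, and they do not use (BL).

Let $f$ be the indicator function of the origin. For finite $q$ we have $\|J_\lam f\|_q^q=\sum_{m\ne0}|m|^{-k\lam q}$, which is finite only if $1/q<\lam$. Also $\|A_Nf\|_q\gg N^{-k/q'}$. Applying the same test to the adjoints gives the condition $1/p>1-\lam$ and the lower bound $N^{-k/p}$.

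Now let $f$ be the indicator function of the set where $|n|\le2N$ and $|t|\le CN^d$, with $C$ large in terms of $P$. Then $\|f\|_p\ll N^{D/p}$. At the $\gg N^D$ points with $|n|\le N$ and $|t|\le N^d$, we have $A_Nf\gg1$ and $J_\lam f\gg N^{k(1-\lam)}$. Thus $\|A_N\|_{\ell^p\to\ell^q}\gg N^{-D(1/p-1/q)}$, and boundedness of $J_\lam$ forces $k(1-\lam)\le D(1/p-1/q)$. For $R=1$ this is condition (i).

\begin{thebibliography}{99}
\bibitem{Ab1} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997), 481--494.
\bibitem{Ab2} D. Abramovich, \emph{Lang maps and Harris's conjecture}, Israel J. Math. \textbf{101} (1997), 85--91.
\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996), 20--34.
\bibitem{BM} V. V. Batyrev and Yu. I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.
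\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.
\bibitem{BV} T. D. Browning and P. Vishe, \emph{Rational curves on smooth hypersurfaces of low degree}, Algebra Number Theory \textbf{11} (2017), 1657--1675.
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.
\bibitem{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.
\bibitem{DDL} S. Dasu, C. Demeter and B. Langowski, \emph{Sharp $\ell^p$-improving estimates for the discrete paraboloid}, arXiv:2002.11758.
\bibitem{DW} M. Davidson and T. D. Wooley, \emph{Bombieri--Lang, Hypothesis $K^*$, and Waring's problem}, preprint, Hexagon 2612.01182v2 (2026); cited here as described in \cite{HY2}.
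\bibitem{DR} L. DeMarco and R. Rumely, \emph{Transfinite diameter and the resultant}, J. Reine Angew. Math. \textbf{611} (2007), 145--161.
\bibitem{DHV} S. Dendrinos, K. Hughes and M. Vitturi, \emph{Some subcritical estimates for the $\ell^p$-improving problem for discrete curves}, arXiv:2012.06247.
\bibitem{HKLMY} R. Han, V. Kova\v c, M. T. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper 42.
\bibitem{HY1} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for cubic averages}, arXiv:2612.30128.
\bibitem{HY2} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, arXiv:2612.32825.
\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.
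\bibitem{Katz} N. M. Katz, \emph{Estimates for ``singular'' exponential sums}, Internat. Math. Res. Notices (1999), no. 16, 875--899.
\bibitem{Kim} J. Kim, \emph{On discrete fractional integral operators and related Diophantine equations}, arXiv:1106.0203.
\bibitem{KLL} J. H. Kim, C. Lee and J. Lee, \emph{Two approaches to Sidorenko's conjecture}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5057--5074.
\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Obe} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. \textbf{8} (2001), 1--6.
\bibitem{Pie} L. B. Pierce, \emph{Discrete fractional Radon transforms and quadratic forms}, Duke Math. J. \textbf{161} (2012), 69--106; corrected version, arXiv:1005.4049.
\bibitem{Saw} W. Sawin, \emph{The asymptotic in Waring's problem over function fields via a singular locus in the circle method}, preprint (2024).
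\bibitem{SW1} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis II: Fractional integration}, J. Anal. Math. \textbf{80} (2000), 335--355.
\bibitem{SW2} E. M. Stein and S. Wainger, \emph{Two discrete fractional integral operators revisited}, J. Anal. Math. \textbf{87} (2002), 451--479.
\bibitem{Sze} B. Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.
\end{thebibliography}

\end{document}
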